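\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{oprob}[theorem]{Open Problem}
\newcommand{\SPL}{\mathsf{SPL}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\UL}{\mathsf{UL}}
\newcommand{\GapL}{\mathsf{GapL}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\rank}{rank}

\title{Isolating a Perfect Matching beyond Bipartite Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct, in logspace, a list of polynomially many weight functions with polylogarithmic bit length such that, in every $n$-vertex graph with a perfect matching, most of them make the minimum weight perfect matching unique. The published lists with weights of such length have quasi-polynomial size \cite{fgt,st}. If we are given $2^{O((\log n)^{1/5})}$ vertices whose deletion leaves a bipartite planar graph, then weights of $O(\log n)$ bits suffice. Deciding and constructing a perfect matching, even one of minimum cost, are then in $\SPL$. This extends the theorem of Datta, Kulkarni and Roy \cite{dkr} to graphs that need be neither bipartite nor planar. For arbitrary planar graphs we do not reach $O(\log n)$ bits.
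\end{abstract}

\section{Introduction}
A determinant detects a perfect matching as soon as the edges carry small weights under which the lightest perfect matching is unique. Random weights have this property, and the difficulty is to find such weights deterministically. Datta, Kulkarni and Roy \cite{dkr} did so for bipartite planar graphs. We study what remains possible when both hypotheses are dropped.

\subsection{The Matching Problem}
\begin{definition}
A \emph{perfect matching} is a set of edges that meets every vertex exactly once.
\end{definition}
We consider three tasks. Edge costs are nonnegative integers given in unary.\\
\emph{Decision:} Is there a perfect matching of cost at most a given bound?\\
\emph{Search:} Find a perfect matching of minimum cost.\\
\emph{Uniqueness:} Is there exactly one perfect matching?

All three have randomized $\NC$ algorithms \cite{mvv}. Deterministic $\NC$ algorithms are known for planar graphs \cite{av,san} and, by recent work of Chatterjee, Ghosh, Gurjar, Raj and Thierauf, for bipartite graphs \cite{cggrt}; see also \cite{xiao}. These algorithms rely on counting or on rank computations, and do not produce isolating weights in logspace. To our knowledge the general case is open.

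\subsection{Isolating Lists}
\begin{definition}
A weight function \emph{isolates} in $G$ if $G$ has exactly one perfect matching of minimum weight. A list of weight functions is \emph{isolating} for a class of graphs if, for each graph of the class that has a perfect matching, some member isolates in it.
\end{definition}
Independent random weights of $O(\log n)$ bits isolate with good probability \cite{mvv}. A full derandomization would be an explicit list of polynomial size with weights of $O(\log n)$ bits. For bipartite graphs, Fenner, Gurjar and Thierauf \cite{fgt} achieved size $n^{O(\log n)}$ with $O(\log^2 n)$ bits. Svensson and Tarnawski treated all graphs.

\begin{theorem}[\cite{st}]
There is an explicit isolating list for all $n$-vertex graphs of size $n^{O(\log^2 n)}$, with weights of $O(\log^3 n)$ bits.
\end{theorem}

\subsection{Matching in $\SPL$}
\begin{definition}
A language is in $\SPL$ if its characteristic function is in $\GapL$, that is, if this function is the determinant of an integer matrix computable from the input in logspace. We say that a search problem is in $\SPL$ if it is solved in logspace with an $\SPL$ oracle.
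\end{definition}
Allender, Reinhardt and Zhou \cite{arz} showed that $\mathsf L^{\SPL}=\SPL$ and that matching is in nonuniform $\SPL$. Our starting point is the following uniform result.

\begin{theorem}[\cite{dkr}]\label{thm:dkr}
Perfect matching in bipartite planar graphs is in $\SPL$.
\end{theorem}
For the unweighted problem the bound was later sharpened to $\UL$ \cite{dgkt}. The $\SPL$ bound was extended to bounded genus \cite{dktv}, to embedded graphs of logarithmic genus \cite{gst}, to $K_{3,3}$-free and $K_5$-free graphs \cite{aggt}, and to single-crossing-minor-free graphs \cite{scm}. All these extensions assume that the graph is bipartite.

\subsection{Non-bipartite Graphs and Deterministic Isolation}
Suppose that deleting a given set of $k$ vertices leaves a bipartite planar graph. We compute in logspace an isolating list of \emph{polynomial size}, whatever the value of $k$, with weights of $O(\log n)+(\log k)^{O(1)}$ bits (Theorem~\ref{thm:iso}). For $k\le 2^{O((\log n)^{1/5})}$ we obtain $O(\log n)$ bits, and the three tasks are in $\SPL$ (Theorem~\ref{thm:main}). Theorem~\ref{thm:dkr} is the case $k=0$. At the other extreme we get a single list of polynomial size for all graphs (Corollary~\ref{cor:all}). This lowers the number of random bits in \cite{st} from $O(\log^3 n)$ to $O(\log n)$, at the price of a larger power of $\log n$ in the length of the weights.

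As in \cite{fgt,st}, we shrink a face of the perfect matching polytope in rounds. We prove two facts about such faces from Edmonds' blossom structure. First, the directions of a face are the circulations of an auxiliary graph in which each edge occurs $O(\log^2 n)$ times. Second, on a face of dimension $d$, each edge variable is a signed sum of at most two out of $O(d)$ linear functions. By the second fact, a sample of edges drawn with very few random bits nearly determines the other edges. By the first, it is then enough to eliminate the directions that are short on the samples, which needs no randomness.

Several ingredients are borrowed. Our sampling lemma is a limited-independence relative of Karger's lemma for matroids \cite{karger}. Ball growing is due to Awerbuch \cite{awe}. Reading a seed in blocks of geometrically varying length follows Nisan and Zuckerman \cite{nz}. The idea of letting all scales share one short seed was suggested by Hoza's proof that $\mathsf{NL}=\UL$ \cite{hoza}.

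\section{Preliminaries}
This section develops the properties of faces that the construction uses. Logarithms are binary, and matchings are identified with their incidence vectors. We write $\delta(B)$ for the set of edges leaving $B$, $z(S)$ for $\sum_{e\in S}z_e$, and $\chi_g$ for the unit vector of an edge $g$.

\subsection{Definitions and Facts}
A \emph{face} of $G$ is the set of perfect matchings in a nonempty face of its perfect matching polytope. The minimizers of a weight function within a face form a face again.

\begin{definition}
For a face $F$, let $D(F)$ be the real span of $\{M-M':M,M'\in F\}$. For an edge set $X$, let $D_X(F)$ be its projection to the coordinates in $X$. For $D=D_X(F)$ and $S,S'\subseteq X$, put
\[
\rank_D(S\mid S')=\dim\{z|_S: z\in D,\ z|_{S'}=0\}.
\]
\end{definition}
Each edge of $X$ is a linear function on $D$, and $\rank_D(S\mid S')$ is the least number of edges of $S$ that span $S$ together with $S'$. It does not increase when $D$ is replaced by a subspace. If $F'$ is the set of minimizers in $F$ of a weight function $v$ supported on $X$, then $D_X(F')\subseteq D_X(F)\cap v^\perp$.

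To \emph{apply} nonnegative integer weight functions $v_1,v_2,\dots$ means to minimize $v_1$, then $v_2$ among the minimizers, and so on. A single weight function has the same effect: concatenate the binary expansions of the $v_i(e)$, each padded to the length of $\sum_f v_i(f)$.

\begin{definition}
A set $S\subseteq X$ is \emph{$L$-clean} in $D$ if every integer vector $z\in D$ with $\|z|_S\|_1\le L$ vanishes on $S$.
\end{definition}

\begin{lemma}[Cleaning]\label{lem:clean}
Name the edges of $X$ by distinct elements of $[K]$, and let $p>\max(K,L)$ be prime. For $0\le j<L$ let $v_j(e)=e^j\bmod p$ on $S$, and $v_j(e)=0$ elsewhere. Once these functions have been applied, $S$ is $L$-clean.
\end{lemma}
\begin{proof}
A vector $z$ as in the definition is orthogonal to every $v_j$ and has at most $L$ nonzero entries on $S$. By the Vandermonde determinant these entries vanish modulo $p$. Their absolute values are below $p$, so they are zero.
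\end{proof}

Planarity enters the isolation only through the next lemma.
\begin{lemma}[\cite{dkr}; see also \cite{tv}]\label{lem:dkr}
Given a bipartite planar graph, one can compute in logspace integer edge weights of $O(\log n)$ bits whose alternating sum around every cycle is nonzero.
\end{lemma}

\subsection{Faces and Blossoms}
In a laminar family, the \emph{children} of a set are its maximal proper subsets in the family.

\begin{lemma}\label{lem:blossom}
For every face $F$ there are an edge set $E'$ and laminar families $\cL\subseteq\cB$ of odd vertex sets, where $\cL$ contains all singletons and all maximal members of $\cB$, such that:
\begin{enumerate}
\item[(a)] the children in $\cB$ of each non-singleton $B\in\cB$ are joined into an odd cycle by edges of $E'$;
\item[(b)] every $M\in F$ lies in $E'$ and has exactly one edge leaving each member of $\cL$;
\item[(c)] $D(F)=\{z\in\mathbb R^{E'}: z(\delta(B))=0\text{ for all }B\in\cL\}$.
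\end{enumerate}
\end{lemma}
\begin{proof}
For rational weights $w$, Edmonds' algorithm (\cite{edm}; \cite[Section 26.2]{sch}) returns a laminar family $\cB$ of odd sets that contains the singletons, and numbers $y_B$ that are nonnegative for $|B|>1$. They satisfy $w(e)\ge\sum_{B:e\in\delta(B)}y_B$ for all $e$, and the minimum weight of a perfect matching is $\sum_By_B$. Moreover (a) holds for the set $E'$ of edges with equality.

Let $\cL$ consist of the singletons and the sets with $y_B>0$. Drop the members of $\cB$ that lie in no member of $\cL$. If $F$ is the set of minimizers of $w$, complementary slackness gives (b). Hence $D(F)$ lies in the space $\hat D$ on the right of (c). The equalities on $E'$ give $w\perp\hat D$.

It remains to choose $w$. The weights whose set of minimizers is $F$ form a nonempty open subset of $D(F)^\perp$, and only finitely many subspaces can occur as $\hat D$. Choose a rational $w$ in this open set that is orthogonal to such a subspace only if the subspace lies in $D(F)$. Then $\hat D=D(F)$.
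\end{proof}

Whenever we use this structure we discard the edges outside $E'$, on which $D(F)$ vanishes. Members of $\cB$ are \emph{blossoms}, maximal blossoms are \emph{tops}, and the edges in (a) are \emph{cycle edges}.

For a vertex $u$ of a blossom $B$, define a perfect matching $\mu_B(u)$ of $B-u$ recursively. It is empty if $B=\{u\}$. Otherwise let $C_0\ni u,C_1,\dots,C_{2r}$ be the children in cyclic order. Take $\mu_{C_0}(u)$ and the cycle edges $C_1C_2,\dots,C_{2r-1}C_{2r}$. In each $C_i$ with $i>0$ take $\mu_{C_i}(x)$, where $x$ is the end of the chosen cycle edge. Write $\mu(u)=\mu_B(u)$ when $B$ is the top of $u$. Induction gives two properties.
\begin{enumerate}
\item[(M1)] Let $C$ be a blossom in the top of $u$. Then $\mu(u)$ has no edge leaving $C$ if $u\in C$, and exactly one otherwise. Let $x_C(u)$ be $u$ in the first case, and the end in $C$ of that edge in the second. Inside $C$, the matching $\mu(u)$ equals $\mu_C(x_C(u))$.
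\item[(M2)] For blossoms $C\subseteq B$, the matchings $\mu_B(u)$ with $u\in C$ differ only on edges inside $C$.
\end{enumerate}

An edge is \emph{outer} if its ends lie in different tops. Otherwise it is \emph{inner}, and its \emph{cell} is the smallest member of $\cL$ that contains both ends. A vector $\lambda\in\mathbb R^{E'}$ is \emph{balanced} if it sums to zero over the edges of each cell and over the outer edges at each top. For $g=uv$ put
\[
\psi(g)=\chi_g+\mu(u)+\mu(v).
\]

\begin{lemma}\label{lem:psi}
If $\lambda$ is balanced, then $\sum_g\lambda_g\psi(g)\in D(F)$. Conversely, every $z\in D(F)$ is balanced and equals $\sum_gz_g\psi(g)$.
\end{lemma}
\begin{proof}
Let $C\in\cL$ lie in the top $B$. By (M1), $\psi(g)(\delta(C))$ is the number of ends of $g$ in $B$, less $2$ if $g$ is inside $C$. The edges inside $C$ are the edges of the cells contained in $C$, and likewise for $B$. So a balanced combination vanishes on $\delta(C)$, and (c) applies.

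If $z\in D(F)$, then $z$ sums to zero at every vertex and over $\delta(C)$, hence also over the edges inside $C$, for each $C\in\cL$. Thus $z$ is balanced. Finally, $\sum_gz_g\psi(g)=z+\sum_uz(\delta(u))\mu(u)=z$.
\end{proof}

\subsection{Faces and Circulations}
A \emph{circulation} in a digraph is a real flow, of either sign on each arc, that is conserved at every node. If the arcs have vector labels, the \emph{label} of a circulation is the sum of the arc labels weighted by the flow.

\begin{lemma}[Circulation Model]\label{lem:model}
Let $Y$ be a set of at most $k$ vertices, let $X$ be a set of edges each having an end in $Y$, and put $\ell=\log k+2$. For every face $F$ there is a digraph $\Gamma$ with labels in $\{0,\pm1\}^X$ such that:
\begin{enumerate}
\item[(i)] the labels of the circulations form exactly $D_X(F)$;
\item[(ii)] each $e\in X$ is nonzero in the labels of at most $\ell^2+2$ arcs;
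\item[(iii)] apart from at most $k\ell^2$ special arcs, every arc has a label of $\ell_1$-norm at most $2$, and if the label is nonzero, the arc meets a fixed set of at most $k\ell$ hub nodes.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Trees.} In each non-singleton blossom, set aside one child with the most vertices of $Y$ and call the other children \emph{light}. Let $C$ be a light child, with cycle edges $aa'$ and $bb'$ where $a,b\in C$. Join $a'$ to $b'$ by a \emph{link}. By (M2) and the definition of $\mu$, the matchings $\mu(a')$ and $\mu(b')$ differ only inside $C$ and on $aa',bb'$. Each link joins two children that are two steps apart on an odd cycle, and exactly one such pair is omitted. So the links within any blossom $B$ form a spanning tree $T_B$ of $B$.

The \emph{parts} of a non-singleton $B\in\cL$ are its children in $\cL$. One part with the most vertices of $Y$ is the \emph{main} part, and the others are \emph{side} parts. A vertex of $Y$ lies in at most $\log k$ light blossoms and at most $\log k$ side parts, since passing to the parent at least doubles the number of vertices of $Y$.

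\emph{The digraph.} Take a \emph{direct} copy of $T_B$ for each top $B$, and a \emph{mirror} copy of $T_C$ for each $C$ that is a top or a side part. A copy of the vertex $u$ has position $\mu(u)$ in a direct tree and $-\mu(u)$ in a mirror tree. Orient the links arbitrarily, and label each with the position of its head minus that of its tail.

Next consider an edge $g=uv$, with each of its ends in turn in the role of $v$. If $g$ is outer, let $C$ be the top of $v$. If $g$ is inner and $v$ lies in a side part of its cell, let $C$ be that part. In these two cases add a \emph{cross arc} with label $\chi_g$, from the direct copy of $u$ to the copy of $v$ in the mirror of $C$. Each edge gets one or two cross arcs. We restrict the labels to $X$ at the end.

\emph{Proof of (i).} The label of a cross arc is the difference of positions plus $\psi(g)$. Hence a circulation has label $\sum_g\lambda_g\psi(g)$, where $\lambda_g$ is its total flow on the cross arcs of $g$. A flow on the cross arcs extends to a circulation exactly when its total at each tree is zero.

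The cross arcs of a cell are those entering the mirrors of its side parts, so they have total zero. It follows that the outer arcs leaving the direct tree of a top have total zero, as do those entering its mirror. Thus $\lambda$ is balanced, and the label lies in $D(F)$ by Lemma~\ref{lem:psi}.

Conversely, let $z\in D(F)$. By Lemma~\ref{lem:psi} it suffices to find a circulation with $\lambda=z$. Put $z_g/2$ on both arcs of each outer edge. In a cell $B$ we must split each $z_g$ among its arcs so that every side part receives total zero. The totals at the direct trees then vanish too. Join two side parts if an edge of the cell runs between them, and let $Q$ be a component of the resulting graph. By adjusting the splits along a spanning tree of $Q$, we succeed provided that $z$ sums to zero over the edges of the cell that touch $Q$.

To check this, take $u$ in the main part. By (M1), $\mu(u)$ pairs up the side parts, so $Q$ has an even number $|Q|$ of parts. A matching $M\in F$ joins at most one part of $Q$ to the main part and at most one to the outside of $B$. By parity it does both or neither. In either case exactly $|Q|/2$ of its edges in the cell touch $Q$. Hence the sum vanishes for every difference of matchings in $F$, and so for $z$.

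\emph{Proof of (ii) and (iii).} Each $y\in Y$ lies in at most $\ell$ of the trees. Its copies are the hubs. Let $e\in X$ have the end $y$. It occurs in the label of the link of $C$ only if it is inside $C$ or is a cycle edge at $C$. This gives at most $\ell$ links. Every tree containing one of them contains $y$, and there are at most two cross arcs for $e$. This proves (ii).

Call the copies of the link of $C$ special if $C$ meets $Y$. There are at most $k\ell^2$ of them. For any other link, only its two cycle edges can lie in $X$, and then an end of the link is in $Y$. A cross arc with nonzero label has norm $1$ and also meets a hub.
\end{proof}

Now let $|X|\le K$. Apply the lemma with one end of each edge of $X$ in $Y$, and put $\sigma=(\log K+2)^2+2$. A set $Z$ of arcs of $\Gamma$ \emph{covers} $S\subseteq X$ if every circulation that vanishes on $Z$ has a label that vanishes on $S$.

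\begin{lemma}[Covering]\label{lem:cover}
Let $D=D_X(F)$ and $0<\eta\le1$.
\begin{enumerate}
\item[(1)] If $Z$ covers $X$, then $\dim D\le|Z|$.
\item[(2)] A cover of $S'$ extends to a cover of $S$ by adding at most $\sigma\rank_D(S\mid S')$ arcs.
\item[(3)] Let $S$ be $L$-clean in $D$ with $L\ge3+2\eta^{-1}\log(\sigma K)$, and let $A\subseteq S$. A cover of $S\setminus A$ extends to a cover of $S$ by adding at most $\eta\sigma|A|$ arcs.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The circulations that vanish on $Z$ have label zero and form a subspace of codimension at most $|Z|$.

(2) Choose $\rank_D(S\mid S')$ edges that span $S$ together with $S'$. Add all arcs whose labels involve them.

(3) Delete the given cover from $\Gamma$. The length of an arc is the $\ell_1$-norm of its label on $A$. Ignore directions, contract the arcs of length zero, and subdivide the others into unit edges. At most $\sigma|A|$ edges result.

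Grow a ball around a node until the number of edges leaving it is at most $\eta$ times the number inside it. Remove the leaving edges, set the ball aside, and repeat. After its first step a growing ball contains an edge, and each further step multiplies the number of inside edges by at least $1+\eta$. So every ball has radius at most $1+\eta^{-1}\log(\sigma K)$. At most $\eta\sigma|A|$ edges are removed, and we add their arcs to the cover.

The circulations that avoid the enlarged cover are generated by cycles of length zero and by lifts of the fundamental cycles of breadth-first trees in the balls. All these have length at most $L$. The label of each is an integer vector of $D$ that vanishes on $S\setminus A$ and has norm at most $L$ on $A$. It therefore vanishes on $S$.
\end{proof}

\subsection{Faces and Sampling}
\begin{lemma}[Two-Term Representation]\label{lem:two}
Let $D=D_X(F)$ have dimension $d$. There is a family $\cA$ of $O(d)$ linear functions on $D$ such that each edge of $X$, as a function on $D$, has the form $0$, $\pm\alpha$ or $\pm\alpha\pm\beta$, with $\alpha,\beta$ different members of $\cA$.
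\end{lemma}
\begin{proof}
We first study a single top.

\begin{claim}\label{cl:top}
Let $W$ be a nonempty subset of a top $B$. There is a family of $O(|W|)$ functions on $W$ such that, for each edge $f$ inside $B$, the function $u\mapsto\mu(u)_f$ is a constant plus a signed sum of at most two different members.
\end{claim}
\begin{proof}
For a blossom $C\subseteq B$, let $\cP_C$ be the partition of $W$ by the value of $x_C(u)$, and let $\tau(C)$ be its number of classes. By (M1), the function of an edge inside $C$ is constant on each class. Call $C$ \emph{big} if $\tau(C)\ge5$. The edges inside a blossom that is not big have at most $16$ different functions, so we may assume that $B$ is big.

Let $C'$ be a child of $C$, and let $m(C')$ count the classes of $\cP_C$ whose value lies in $C'$. Call $C'$ \emph{occupied} if $m(C')>0$. If $x_C(u)\in C'$, then $x_{C'}(u)=x_C(u)$. Otherwise $x_{C'}(u)$ is the end of one of the two cycle edges at $C'$, and $x_C(u)$ determines which. So $\cP_{C'}$ coarsens $\cP_C$, has at most two new classes, and satisfies
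\[
\tau(C')\le\min\{\tau(C),\ m(C')+2\}.
\]
In particular the big blossoms form a tree rooted at $B$, and big children are occupied.

For a big $C$ with $j$ big children and $r$ occupied children, put
\[
\Delta(C)=(\tau(C)-4)-\sum_{C'\text{ a big child}}(\tau(C')-4).
\]
The sum is at most $\sum_{C'\text{ big}}(m(C')-2)\le\tau(C)-r-j$, so $\Delta(C)\ge r+j-4$. This gives $\Delta(C)\ge0$ when $j\ge2$. For $j\le1$ the same follows from $\tau(C')\le\tau(C)$. The numbers $\Delta(C)$ telescope to $|W|-4$.

Call a big $C$ \emph{plain} if $j=1$ and $\Delta(C)=0$. Its big child then has the same partition. Every other big blossom either has $\Delta\ge1$, as all leaves of the tree do, or is a branching node. So there are $O(|W|)$ non-plain blossoms. Since $r\le\Delta+4$, they have $O(|W|)$ occupied children in total. It follows that the partitions of all big blossoms contain $O(|W|)$ different classes. Put their indicator functions in the family.

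Let $C$ be the smallest big blossom containing both ends of $f$. Suppose that $C$ is plain, with big child $C'$. Then $m(C')\ge\tau(C)-2$, so at most two classes have their value outside $C'$. By (M2), the function of $f$ is constant on the union of the remaining classes. Being $0/1$-valued, it has the required form.

Suppose that $C$ is not plain. The edges inside its occupied children that are not big have at most $16r$ functions. At an unoccupied child, $\mu(u)$ uses exactly one of the two cycle edges, and this choice determines $\mu(u)$ inside the child. So, up to constants and complements, the cycle edges and the edges inside unoccupied children have at most $r$ functions, one for each stretch between occupied children. Adding these functions for every non-plain $C$ keeps the size of the family $O(|W|)$.
\end{proof}

By Lemma~\ref{lem:psi}, the map $\lambda\mapsto(\sum_g\lambda_g\psi(g))|_X$ sends the balanced vectors onto $D$. Choose a minimal edge set $J$ such that the balanced vectors supported on $J$ still map onto $D$. A nonzero vector in the kernel would let us eliminate an edge of $J$. So the restricted map is an isomorphism. Each $\lambda_g$ with $g\in J$ is thus a linear function on $D$, and it is nonzero by minimality.

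A cell with $i>0$ edges in $J$ has $i\ge2$ and contributes $i-1$ to the dimension. Hence $J$ has at most $2d$ inner edges. Its outer edges form a multigraph on the tops that they touch. This multigraph has minimum degree at least $2$, at most $d$ components, and at most $d$ more edges than nodes. The degrees exceeding $2$ therefore sum to at most $6d$. The two edges at a top of degree $2$ have opposite values of $\lambda$. So the outer edges give at most $4d$ functions $\lambda_g$ up to sign. Put these in $\cA$, along with the inner edges of $J\cap X$, viewed as functions on $D$.

An outer edge $f\in X$ is the function $\lambda_f$, which is zero if $f\notin J$. An edge $f\in X\setminus J$ inside a top $B$ is the function
\[
\sum_{u\in W_B}b_u\,\mu(u)_f,\qquad\text{where } b_u=\sum_{g\in J,\ g\ni u}\lambda_g
\]
and $W_B$ is the set of ends of $J$ in $B$. Balance gives $\sum_{u\in W_B}b_u=0$. If $B$ has no inner edge of $J$ and degree at most $2$, this function is $0$ or $\pm\lambda_g$ for an outer edge $g$. The sets $W_B$ of the other tops have total size $O(d)$. Apply Claim~\ref{cl:top} to each of them, and for every function $\phi$ that it supplies, add $\sum_ub_u\phi(u)$ to $\cA$. Constants contribute zero, and the lemma follows.
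\end{proof}

\begin{lemma}[Sampling]\label{lem:sample}
There is an absolute constant $c$ with the following property. Let $D=D_X(F)$ have dimension $d$, let $A\subseteq X$, and let $q,s\ge1$ be integers. There is a set $A^*\subseteq A$ with $|A^*|\le cqsd$ such that
\[
\mathbb E\,\rank_D(A\setminus A^*\mid A\cap H)\le cd/q
\]
for every random set $H$ that misses each fixed set of $s$ edges of $X$ with probability at most $q^{-2}$.
\end{lemma}
\begin{proof}
The \emph{type} of an edge is its expression in Lemma~\ref{lem:two}. Edges of type $0$ can be ignored. A type is \emph{frequent} if at least $s$ edges of $A$ have it. At most $d$ frequent types span all the frequent types. So these types contribute at most $d/q^2$ to the expected rank.

Put the edges of the infrequent one-term types in $A^*$. There are at most $2s|\cA|$ of them. The edges of the infrequent two-term types form a multigraph on $\cA$, with fewer than $4s$ edges between any two nodes. Repeatedly delete a node of degree below $5qs$ and put its edges in $A^*$. This adds at most $5qs|\cA|$ edges.

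At each remaining node we can greedily form $q$ groups of incident edges, each of size between $s$ and $5s$, so that different groups lead to disjoint sets of neighbours. With probability at least $1-1/q$ the set $H$ meets all $q$ groups. In that case the node lies in a component of the sampled multigraph with more than $q$ nodes. Modulo the span of $A\cap H$, all nodes of a component agree up to sign. Hence, modulo this span, the remaining nodes have expected rank at most $2|\cA|/q$. They span all remaining edges, and $|\cA|=O(d)$.
\end{proof}

\section{Almost Bipartite Planar Perfect Matching in $\SPL$}
We first show how to make all optimal matchings agree on a prescribed set of $K$ edges of an arbitrary graph, at a cost that depends on $K$ alone. One construction has a short seed, and a second has shorter weights. We then combine them with Lemma~\ref{lem:dkr} and extract the matching.

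Throughout, $K\ge4$ and the edges of $X$ are named by distinct elements of $[K]$. A function $w:[K]\to\mathbb N$ \emph{fixes $X$ in $F$} if the matchings $M\in F$ that minimize $w(M\cap X)$ all agree on $X$.

\subsection{Fixing Edges with a Logarithmic Seed}
\begin{lemma}\label{lem:seed}
From $O(\log K)$ random bits one can generate, in space $O(\log K)$, a function $w:[K]\to\mathbb N$ with values of $(\log K)^{O(1)}$ bits such that, for every graph, every face $F$ and every $X$ as above, $w$ fixes $X$ in $F$ with probability at least $3/4$.
\end{lemma}
\begin{proof}
Let $R$ be the least power of two above $C\log^8K$, where $C$ is a large absolute constant, and put $R_i=R^{2^i}$. Let $I\ge0$ be least with $R_I\ge K$, and let $T$ be least with $R^T>K$. Both $2^I$ and $T$ are $O(1+\log K/\log R)$.

A \emph{level $i$ sample} is the following random set $H\subseteq[K]$. Choose $x,a,b$ uniformly and independently in the field of size $R_i^9$. Let $f_e$ be the polynomial whose coefficients are the binary digits of $e$. Put $e$ in $H$ if $af_e(x)+b$ lies in a fixed subset of density $1/R_i$. This takes $27\cdot2^i\log R$ bits. Each element is chosen with probability $1/R_i$, and each pair with probability at most $R_i^{-2}+R_i^{-10}\log K$. By Chebyshev's inequality, a fixed set of size $R_i^8$ is missed with probability at most
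\[
R_i^{-7}+R_i^{-8}\log K\le R_i^{-6}.
\]
So Lemma~\ref{lem:sample} applies with $q=R_i^3$ and $s=R_i^8$.

The seed consists of independent blocks of $29\cdot27\log R$ bits, indexed by the integers $j$ with $2-2^{I+1}<j\le T$. Its length is $O(\log K)$. In round $t=1,\dots,T$ we proceed as follows.
\begin{itemize}
\item \textbf{Step 1:} \emph{Draw the samples.} For $0\le i\le I$ put $t_i=t-2^{i+1}+1$. From the $2^i$ blocks with $t_i<j\le t_i+2^i$, draw independent level $i$ samples $H_{i,1},\dots,H_{i,29}$. Within one round, different levels read disjoint blocks, and higher levels read older ones.
\item \textbf{Step 2:} \emph{Clean their intersections.} For every $(h_0,\dots,h_I)\in\{0,\dots,28\}^{I+1}$, apply Lemma~\ref{lem:clean} with $L=R^{16}$ to
\[
X\cap\bigcap_{i=0}^I\ \bigcap_{h=1}^{h_i}H_{i,h}.
\]
\end{itemize}
Step 2 involves $29^{I+1}=O(\log^5K)$ sets. So polylogarithmically many functions are applied in all. With the least admissible prime, each has values of $O(\log K)$ bits. They are defined on $[K]$ without reference to $X$, and $w$ is their concatenation. Each bit of $w$ is computable from the seed in space $O(\log K)$.

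Let $F_t$ be the face after round $t$, with $F_t=F$ for $t\le0$. It depends only on the blocks up to $t$. Put $D_t=D_X(F_t)$ and $d_t=K/R^t$, and let $\mathcal E_t$ be the event that $\dim D_t\le d_t$. This event holds for $t\le0$. Since $d_T<1$, it suffices to prove $\Pr[\mathcal E_T]\ge3/4$. Fix a round $t$. We bound $\dim D_t$ by building a cover of $X$ in the circulation model of $F_t$.

\emph{A tree of pairs.} We define pairs $(S,A)$ with $A\subseteq S\subseteq X$. The root is $(X,X)$, at level $I$. For a pair $(S,A)$ at level $i\ge0$ and $0\le h\le29$, put
\[
S_h=S\cap H_{i,1}\cap\dots\cap H_{i,h},\qquad A_h=A\cap S_h.
\]
Let $A_h^*$ be the set that Lemma~\ref{lem:sample} assigns to $A_h$ in the \emph{older} space $D_{t_i}$, with $q=R_i^3$ and $s=R_i^8$. The children of the pair are $(S_h,A_h^*)$ for $0\le h\le28$, at level $i-1$. Its \emph{cost} is
\[
|A_{29}|+\sum_{h=0}^{28}\rank_{D_{t_i}}(A_h\setminus A_h^*\mid A_{h+1}).
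\]
The tree has $O(\log^5K)$ pairs. Its leaves are at level $-1$, and their sets $S$ are those cleaned in Step 2.

\begin{claim}\label{cl:tree}
For each pair $(S,A)$, a cover of $S\setminus A$ in the model of $F_t$ extends to a cover of $S$ by adding at most $\sigma(P+R^{-15}P')$ arcs. Here $P$ is the total cost of the non-leaf pairs in its subtree, and $P'$ is the total size of the second sets of the leaves in its subtree.
\end{claim}
\begin{proof}
At a leaf this is Lemma~\ref{lem:cover}(3) with $\eta=R^{-15}$. At any other pair, first cover $A_{29}$ by Lemma~\ref{lem:cover}(2). Then take $h=28,\dots,0$, assuming that $S\setminus A$ and $A_{h+1}$ are covered. Cover $A_h\setminus A_h^*$ by Lemma~\ref{lem:cover}(2). Since $D_t\subseteq D_{t_i}$, the rank involved is at most the corresponding term of the cost. Now $S_h\setminus A_h^*\subseteq(S\setminus A)\cup(A_h\setminus A_h^*)$ is covered. By induction on the level we can cover $S_h$, which contains $A_h$. At $h=0$ we have covered $S$.
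\end{proof}
At the root we start from the empty cover. Lemma~\ref{lem:cover}(1) gives
\begin{equation}\label{eq:dim}
\dim D_t\le\sigma P+\sigma R^{-15}P',
\end{equation}
where $P$ and $P'$ now refer to the whole tree.

\emph{Sizes and costs.} Note that $d_{t_i}\le R_i^2d_t$. If $\mathcal E_{t_i}$ holds, every pair at level $i-1$ therefore has
\begin{equation}\label{eq:size}
|A|\le cR_i^{3+8+2}d_t\le R_i^{14}d_t=R_{i-1}^{28}d_t.
\end{equation}
The root has $|A|\le K\le R_I^{28}d_t$, because $d_t\ge1/R$.

Consider a pair at level $i\ge0$, and condition on the blocks up to $t_i$. These determine the pair, the space $D_{t_i}$ and the events $\mathcal E_{t_j}$ for $i\le j\le I$. The level $i$ samples are independent of these blocks, and $H_{i,h+1}$ is also independent of $A_h$. If all the events just named hold, Lemma~\ref{lem:sample} and \eqref{eq:size} bound the expected cost by
\[
R_i^{28}d_t\cdot R_i^{-29}+29c\,R_i^2d_t/R_i^3=O(d_t/R).
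\]
Those events are implied by $\mathcal E=\mathcal E_1\cap\dots\cap\mathcal E_{t-1}$, and costs are nonnegative. Hence
\[
\mathbb E[\sigma P\cdot\mathbf 1_{\mathcal E}]=O(\log^7K)\,d_t/R.
\]
On $\mathcal E$, inequality \eqref{eq:size} for $i=0$ also gives
\[
\sigma R^{-15}P'=O(\log^7K)\,d_t/R\le d_t/2.
\]
By \eqref{eq:dim} and Markov's inequality, the probability that $\mathcal E$ holds and $\mathcal E_t$ fails is $O(\log^7K/R)$. Summing over the rounds gives $O(\log^8K/R)$. The constants in these last estimates do not depend on $C$, so the sum is at most $1/4$ when $C$ is large.
\end{proof}

\subsection{Fixing Edges: A Direct Method}
The power of $\log K$ in Lemma~\ref{lem:seed} is large. Using fresh random bits in every round gives a better balance between the seed and the weights.

\begin{lemma}\label{lem:direct}
The conclusion of Lemma~\ref{lem:seed} also holds with $O(\log^5K)$ random bits, space $O(\log^5K)$, and values of $O(\log^5K)$ bits.
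\end{lemma}
\begin{proof}
Put $L=\lceil3+4\sigma\log(\sigma K)\rceil=O(\log^3K)$. Let $p$ be the least prime above $8K(2K+1)^L\log K$. It has $O(\log^4K)$ bits. In each of $\lfloor\log K\rfloor+1$ rounds, choose $x$ uniformly modulo $p$ and apply $v(e)=x^e\bmod p$.

Let $D$ be the space before a round and $D'$ the space after it. Choose a set $S$ of $\dim D$ edges whose coordinates determine the vectors of $D$. At most $(2K+1)^L$ integer vectors $z\in D$ have $0<\|z|_S\|_1\le L$. For each of them, $\sum_ez_ex^e$ is a nonzero polynomial modulo $p$ of degree at most $K$. So with probability at least $1-1/(8\log K)$ none of them is orthogonal to $v$, and then $S$ is $L$-clean in $D'$.

Lemma~\ref{lem:cover}(3), with $A=S$ and $\eta=1/(2\sigma)$, now gives a cover of $S$ with at most $|S|/2$ arcs in the model of the new face. It also covers $X$, since $S$ determines the vectors of $D'\subseteq D$. Thus $\dim D'\le\frac12\dim D$. With probability at least $3/4$ this happens in every round, and the final dimension is zero.
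\end{proof}

\subsection{Deterministic Isolation}
\begin{theorem}\label{thm:iso}
Given an $n$-vertex graph $G$ and a set $Y$ of $k$ vertices such that $G-Y$ is bipartite planar, one can compute in logspace a list of $n^{O(1)}$ weight functions such that, in every face of $G$, at least half of them have a unique minimizer. The weights have $O(\log n)+(\log k)^{O(1)}$ bits. If $k\le2^{O((\log n)^{1/5})}$, the list can be chosen with weights of $O(\log n)$ bits.
\end{theorem}
\begin{proof}
Enlarge $Y$ if necessary so that $k\ge2$. Let $X_0$ be the set of all edges with an end in $Y$, and let $\ell=\log k+2$. Put $K_0=k(3k^2\ell^2+1)$, and let $K$ be a power of two of order $K_0^2$ with $K\ge4K_0^2$. Apply the following weights in order.
\begin{itemize}
\item \textbf{Step 1:} Use the weights of Lemma~\ref{lem:dkr} on $G-Y$ and weight zero on $X_0$. Add a common constant to make all weights nonnegative.
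\item \textbf{Step 2:} Make $X_0$ $8$-clean by Lemma~\ref{lem:clean}, with names in $[n^2]$.
\item \textbf{Step 3:} Choose a pairwise independent hash function $h:X_0\to[K]$ and a function $w$ from Lemma~\ref{lem:seed}. Give each $e\in X_0$ the weight $w(h(e))$, and all other edges weight zero.
\end{itemize}
The list runs over all choices in Step 3, which take $O(\log n)$ bits. If $k\le2^{O((\log n)^{1/5})}$, then $\log^5K=O(\log n)$, and we use Lemma~\ref{lem:direct} instead. The bounds on size, space and bit length follow.

Start from any face, and let $F$ be the face reached after Step 2.

\begin{claim}\label{cl:few}
At most $K_0$ edges of $X_0$ occur in matchings of $F$.
\end{claim}
\begin{proof}
Let $d=\dim D_{X_0}(F)$, and take the digraph of Lemma~\ref{lem:model} for $Y$ and $X_0$. Delete the special arcs and contract the arcs with label zero. The labels of the circulations still span a space of dimension $r\ge d-k\ell^2$. Keep only a spanning forest and $r$ further arcs whose fundamental cycles have independent labels. Every cycle of this subgraph has a nonzero label. Since $X_0$ is $8$-clean and arc labels have norm at most $2$, every cycle has at least five arcs.

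Each arc meets one of at most $k\ell$ hubs. Two hubs are joined by at most one arc and have at most one common neighbour. So at most $k^2\ell^2/2$ arcs join two hubs. A non-hub of degree $j\ge2$ accounts for $\binom j2\ge j/2$ pairs of hubs, so at most $k^2\ell^2$ arcs meet such nodes. No other arc lies on a cycle. Thus $r\le2k^2\ell^2$, and $d\le3k^2\ell^2$.

If matchings of $F$ use $j$ different edges at a vertex of $Y$, then $d\ge j-1$. Summing over $Y$ proves the claim.
\end{proof}

With probability at least $7/8$, $h$ is injective on the edges of Claim~\ref{cl:few}. Given this, $w$ fixes them in $F$ with probability at least $3/4$. So for at least half of the list, all matchings in the final face agree on $X_0$.

Suppose that two of them, $M$ and $M'$, are different. Their symmetric difference contains a cycle $C$, which lies in $G-Y$. The perfect matchings $M\triangle C$ and $M'\triangle C$ add up to $M+M'$, so they belong to the same face. In particular $M$ and $M\triangle C$ have equal weight in Step 1. The alternating sum around $C$ is then zero, contrary to Lemma~\ref{lem:dkr}.
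\end{proof}

\subsection{Extracting the Matching}
We use the determinant of \cite{mvv} and the product formula of \cite{arz}. The input consists of $G$ and $Y$ as in the last sentence of Theorem~\ref{thm:iso}, unary costs $\gamma$, and a unary bound $b$.
\begin{itemize}
\item \textbf{Step 1:} Choose $\beta=n^{O(1)}$ larger than the total weight of each function in the list. For $w$ in the list put $w'=\beta\gamma+w$.
\item \textbf{Step 2:} Form the skew-symmetric matrix with entries $\pm x^{w'(e)}$ at the edges of $G$. Let $a_{w,j}$ be the coefficient of $x^j$ in its determinant.
\item \textbf{Step 3:} Output
\[
1-\prod_w\ \prod_{0\le j<2\beta(b+1)}(1-a_{w,j}).
\]
\end{itemize}

\begin{theorem}\label{thm:main}
Decision, Search and Uniqueness are in $\SPL$ for $n$-vertex graphs given with $2^{O((\log n)^{1/5})}$ vertices whose deletion leaves a bipartite planar graph.
\end{theorem}
\begin{proof}
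The determinant in Step 2 is the square of the Pfaffian $\sum_M\pm x^{w'(M)}$. If no perfect matching has cost at most $b$, then every $a_{w,j}$ in Step 3 is zero, and the output is $0$. Otherwise, apply Theorem~\ref{thm:iso} to the face of matchings of minimum cost. For some $w$ the function $w'$ isolates, and its minimum is below $\beta(b+1)$. The lowest coefficient of that determinant is $1$, so the output is $1$.

The coefficients are $\GapL$ functions \cite{mv,arz}, and $\GapL$ is closed under differences and polynomially long products \cite{ao}. Hence Decision is in $\SPL$.

For Search, go through the list and query Decision with costs $w'$, in $G$ and in each $G-e$. This identifies the edges that belong to every minimizer of $w'$. They form a perfect matching exactly when $w'$ isolates, and we output them for the first such $w$. For Uniqueness, find a perfect matching $M$ and check that no $G-e$ with $e\in M$ has one.
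\end{proof}

For planar graphs that are close to bipartite in edge distance, the deleted vertices need not be supplied.

\begin{corollary}\label{cor:planar}
The three tasks are in $\SPL$ for planar graphs that can be made bipartite by deleting $k=2^{O((\log n)^{1/5})}$ edges.
\end{corollary}
\begin{proof}
Embed each component in logspace \cite{am,rei}. Call a region odd if its boundary walk has odd length. The sets of monochromatic edges of $2$-colourings are exactly the edge sets that have odd degree in the dual at the odd regions and even degree elsewhere \cite{had}. One such set has at most $k$ edges. So there are at most $2k$ odd regions, and they can be paired by dual paths of length at most $k$.

For every two odd regions at dual distance at most $k$, take the lexicographically first shortest path. Planar distances are computable in $\UL\cap\mathsf{coUL}\subseteq\SPL$ \cite{tw}. The paths have at most $2k^3$ edges in total. The symmetric difference of the paths for the pairing above has the required degrees, so deleting all these edges leaves a bipartite graph. Let $Y$ contain one end of each, and apply Theorem~\ref{thm:main}.
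\end{proof}

\begin{corollary}\label{cor:all}
Given $1^n$, one can compute in logspace a list of $n^{O(1)}$ weight functions on the pairs from $[n]$, with values of $(\log n)^{O(1)}$ bits, such that at least $3/4$ of them isolate in any given graph on $[n]$ that has a perfect matching.
\end{corollary}
\begin{proof}
Use Lemma~\ref{lem:seed} with $K=n^2$, taking $X$ to be the whole edge set and $F$ the set of all perfect matchings.
\end{proof}

\section{Discussion}
A full derandomization asks for a list of polynomial size with weights of logarithmic length. We obtained the size for all graphs, but the length only for graphs close to bipartite planar.

\subsection{Non-bipartite Planar Matching}
Datta, Kulkarni and Roy \cite{dkr} reduce planar matching to grid graphs with diagonals in one row. Corollary~\ref{cor:planar} covers up to $2^{O((\log n)^{1/5})}$ diagonals, wherever they lie. For an arbitrary planar graph our weights have polylogarithmic length, and this does not give an $\SPL$ algorithm.

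\begin{oprob}
Is there a logspace isolating list with weights of $O(\log n)$ bits for all planar graphs?
\end{oprob}

\subsection{General Graphs}
The weights of Lemma~\ref{lem:seed} are long for two reasons. Each round applies polylogarithmically many functions, and each function takes $\Theta(\log K)$ bits so that it has strict priority over the next. We have not optimized the resulting exponent. Both costs would have to be removed for Corollary~\ref{cor:all} to yield an $\NC$ algorithm.

\subsection{Other Variations}
Theorems~\ref{thm:iso} and~\ref{thm:main} hold whenever $G-Y$ is bipartite and has weights as in Lemma~\ref{lem:dkr}. For example, $G-Y$ may be any bipartite graph that excludes a fixed single-crossing minor \cite{scm}. On the other hand, extending Theorem~\ref{thm:main} to $n^\varepsilon$ deleted vertices, for any fixed $\varepsilon>0$, would put general matching in $\SPL$, as one sees by padding with disjoint edges.

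\begin{oprob}
Does Theorem~\ref{thm:main} hold with $2^{(\log n)^{1-\varepsilon}}$ deleted vertices for every fixed $\varepsilon>0$?
\end{oprob}

\end{document}
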